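# Work-efficient Dynamic Programs for Planarity and Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a global property of a graph be updated in constant parallel time by far fewer processors than the graph has vertices? We show that work $O(n^\epsilon)$ per edge insertion or deletion suffices, for every $\epsilon>0$, for two central problems. The first is fully dynamic planarity testing. The second is the evaluation of any fixed monadic second-order formula on graphs of bounded treewidth. In both cases, insertions that would leave the graph class are detected and refused. The programs are deterministic and the bounds hold in the worst case. Previous constant-time programs for these problems came only with polynomial work bounds. Both results follow from a general theorem that turns locally refinable graph compressions into constant-time dynamic programs.

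## 1 Introduction

How many processors does it take to decide, in constant time, whether a graph stays planar when an edge is added?

If auxiliary data may be kept between changes, polynomially many are enough. The problems that can be maintained with these resources form the class DynFO of Patnaik and Immerman [24]. It contains planarity testing [8] and all monadic second-order properties of graphs of bounded treewidth [9]. However, both problems can be solved from scratch in linear sequential time. A polynomial bound on the *work*, the total number of operations of all processors, therefore says little about efficiency.

Schmidt, Schwentick, Tantau, Vortmeier and Zeume [29] asked which problems have constant-time programs with sublinear work. As candidates they proposed problems with fast sequential dynamic algorithms, and planarity is among the examples they cite. They achieved work $O(n^\epsilon)$ for regular languages. This was later extended to regular tree languages under relabellings and leaf insertions [30]. For graph connectivity, work $O(n^{1/2+\epsilon})$ was obtained in [28].

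The programs for strings and trees use a hierarchy of constant depth whose parts have small boundaries. Arbitrary edge changes can destroy such a hierarchy. For planar graphs it need not exist in the first place, since balanced separators may have size $\Omega(\sqrt n)$.

**Goal 1.1.** *Find a general method that yields constant time and work $O(n^\epsilon)$ under changes to the structure of the input.*

We give such a method in Section 3. It requires only a *local kernel*. This is a small graph that can stand in for a preprocessed input, and that needs constantly many modifications whenever another vertex of the input becomes relevant.

**Goal 1.2.** *Construct local kernels for problems whose efficient sequential algorithms do not suggest a constant-time implementation.*

After two subroutines in Section 4, we obtain the following results.

- In Section 5 we show that every formula of counting monadic second-order logic can be maintained on graphs of treewidth at most $k$ in constant time with work $O(n^\epsilon)$. No tree decomposition has to be supplied.
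- In Section 6 we show that planarity can be maintained in constant time with work $O(n^\epsilon)$. An insertion is accepted if the new graph has *some* planar embedding.

To our knowledge, no constant-time program with sublinear work was known for either problem. The local kernel for planarity is the main technical contribution.

*Related work.* Sequentially, planarity can be maintained in time $O(\sqrt n)$ [11] and in amortised time $O(\log^3 n)$ [14]. Monadic second-order properties of graphs of bounded treewidth can be maintained in amortised time $n^{o(1)}$ [18] and even $O(\log n)$ [17]. Our bounds are larger than these amortised ones, but they hold for every single operation and come with constant parallel time. Constant-time programs for a further string problem are given in [1].

Several ingredients have earlier sources. Periodically rebuilt hierarchies of vertex sparsifiers are used in [6] and, for tree decompositions, in [19]. Rebuilding in the background goes back to [23] and appears in dynamic complexity as "muddling" [9]. Replacing subgraphs with small boundary by equivalent ones is standard in kernelisation [4]. Planarity certificates whose size is linear in the number of boundary vertices were introduced in [13] and used in [11]. What we add are certificates that admit a new boundary vertex with constantly many modifications, found in constant time, and a hierarchy that exploits this.

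## 2 Preliminaries

*Programs and work.* As in [28, 30], we describe dynamic programs directly as parallel programs. We use CRAMs, that is, PRAMs on which simultaneous writes to a cell must agree. Cells hold $O(\log n)$ bits and the usual arithmetic is available. The memory has polynomial size and is initially zero, apart from some first-order definable parameters.

A problem is *maintained in DynFO with work $W$* if such a program performs every operation deterministically in constant time with work $W$. By [15, Theorem 5.2], the program can be translated into first-order update formulas. We assume throughout that $n$ is sufficiently large.

An operation is *cheap* if it takes constant time and work $O(\log n)$. By [29, Lemma 4.1], a subset of an ordered universe can be maintained with cheap insertions, deletions, and predecessor and successor queries. As in [29], we call this data structure NextInK.

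A static algorithm is *fast* if, on inputs of size $s$, it takes time $(\log s)^{O(1)}$ with $s(\log s)^{O(1)}$ processors and memory cells. Since memory accesses can be simulated by sorting, the PRAM variant does not matter here. There are fast deterministic algorithms for

- sorting, spanning forests, Euler tours and tree contraction [16];
- preprocessing a tree for lowest common ancestor (lca) and level ancestor queries in constant sequential time [27, 3];
- blocks [31], triconnected components [12] and planar embeddings [25];
- tree decompositions of width at most $k$ of graphs of treewidth at most $k$, for fixed $k$ [5].

*Graphs.* Graphs may have loops and parallel edges. Edges are directed and carry labels from a fixed finite alphabet, and labelled loops serve as vertex labels. Planarity and treewidth refer to the underlying simple undirected graph. Formulas ignore vertices without incident edges. By CMSO we denote monadic second-order logic with quantification over vertex sets and edge sets and with modular counting.

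For a graph class $\mathcal C$ and a formula $\varphi(x_1,\dots,x_r)$ we consider the following dynamic problem.

> **Problem:** $\mathrm{Check}(\mathcal C,\varphi)$
>
> **Input:** A graph $G\in\mathcal C$ on $n$ vertices, initially without edges
>
> **Changes:** $\mathrm{ins}_\sigma(u,v)$ inserts the edge $(u,v)$ with label $\sigma$ if it is absent. If the result would not be in $\mathcal C$, the change is refused and this is reported. $\mathrm{del}_\sigma(u,v)$ deletes this edge.
>
> **Queries:** $\mathrm{holds}(v_1,\dots,v_r)$: Does $G\models\varphi(v_1,\dots,v_r)$ hold?

The problem *Planarity* is the case in which $\mathcal C$ is the class of planar graphs and $\varphi$ is trivially true. Refusing non-planar insertions is also the convention of [8].

For our two classes we may assume that $\varphi$ is a sentence, since a query can mark its arguments temporarily by loops with new labels.

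*Types.* The *verdict* of a graph is "out" if the graph is not in $\mathcal C$, and the truth value of $\varphi$ otherwise. Let $X$ be a set of vertices of both $G$ and $H$. We write $G\equiv_X H$ if $G\cup K$ and $H\cup K$ have the same verdict for every graph $K$ that shares only vertices of $X$ with them.

The definition immediately gives the following *replacement rule*. Let $G$ be the edge-disjoint union of $G_1$ and $G_2$. Let $Y$ contain every vertex of $G_1$ that lies in $G_2$ or in $X$. If $G_1\equiv_Y H_1$, and the vertices of $H_1$ outside $Y$ occur neither in $G_2$ nor in $X$, then $G\equiv_X H_1\cup G_2$.

The *type* of a graph with a tuple of boundary vertices is its equivalence class, up to renaming of vertices. By the replacement rule, the type of a graph that is glued from parts along their boundaries is determined by the types of the parts.

We use two known facts. Both hold for planarity, and for treewidth at most $k$ with a CMSO sentence.

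1. For each boundary size there are finitely many types. Indeed, both classes have finitely many excluded minors, so the verdict is CMSO-definable and Courcelle's theorem on recognisability [7] applies. We fix a *representative* for each type. Computations with types of bounded boundary size are then lookups in finite tables.
2. The verdict can be computed in logarithmic space. For planarity this follows from [2, 26]. For treewidth, one can find a decomposition of width $k$, or detect that there is none, and run a tree automaton on it in logarithmic space [10].

## 3 Local Kernels

In this section we define local kernels and show that they yield work-efficient dynamic programs.

### 3.1 The definition

A graph is stored with *capacity* $s$ if its vertices are $0,\dots,s-1$ and its edges occupy slots of an array of length $s$. A change fills or empties one slot.

**Definition 3.1.** The pair $(\mathcal C,\varphi)$ has *local kernels* if a fast algorithm preprocesses each $G\in\mathcal C$ such that the following operations are cheap, starting from $X=D=\emptyset$:

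- $\mathrm{expose}(v)$ adds the vertex $v$ to $X$;
- $\mathrm{remove}(e)$ adds to $D$ an edge $e$ of $G$ whose ends are in $X$.

The operations maintain a graph $H$ with $H\equiv_X G-D$. Initially $H$ has constant size, and each operation reports $O(1)$ edge insertions and deletions in $H$. If $G$ has capacity $s$, then the vertices and edges of $H$ have names below $s(\log s)^{O(1)}$.

The graph $G$ is static here, and the sets $X$ and $D$ only grow.

### 3.2 From local kernels to dynamic programs

**Theorem 3.2.** *Let $\mathcal C$ be closed under edge deletions, and let its simple graphs on $n$ vertices have $O(n)$ edges. Let $\varphi$ be a sentence such that the verdict is computable in logarithmic space. If $(\mathcal C,\varphi)$ has local kernels, then $\mathrm{Check}(\mathcal C,\varphi)$ can be maintained in DynFO with work $O(n^\epsilon)$, for every $\epsilon>0$.*

The program takes kernels of kernels until a graph of polylogarithmic size remains. That graph is handled by the following form of Nepomnjaščiĭ's argument [21], which is proved in Appendix A.

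**Lemma 3.3.** *If the verdict is computable in logarithmic space, then for capacity $(\log n)^{O(1)}$ it can be computed in constant time with work $n^{o(1)}$.*

*Proof of Theorem 3.2.* We first explain how a local kernel follows arbitrary changes. Suppose that $G_0\in\mathcal C$ has been preprocessed. Every later graph has the form $(G_0-D)\cup K$, where $K$ consists of the edges inserted since and still present. For each change we expose both ends of the edge, and then we either update $K$ or call remove. Thus $H\cup K$ always has the same verdict as the current graph.

With the help of translation tables, we number the vertices and edges of $H\cup K$ consecutively as they appear. There is then a constant $c\ge1$ with two properties. Each change causes at most $c$ changes of $H\cup K$, and capacity $c(t+1)$ suffices for $H\cup K$ during the first $t$ changes. We perform deletions before insertions. Every intermediate graph is therefore a subgraph of the old or of the new $H\cup K$.

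*The hierarchy.* Fix an integer $q\ge 2/\epsilon$ and put
$$B=2^{\lceil(\log n)/q\rceil},\qquad s_0=\lceil\log n\rceil^a,\qquad s_j=s_0B^j\quad(j\le q).$$
The constant $a$ is so large that $\lfloor s_0/4c\rfloor$ exceeds the preprocessing time for all capacities up to $s_q$.

We construct programs $P_0,\dots,P_q$. Program $P_j$ maintains the verdict of an initially empty graph of capacity $s_j$, up to and including the first change that leaves $\mathcal C$. It takes constant time and work $Bn^{o(1)}$ per change. It keeps $s_j(\log n)^{O(1)}$ cells between changes, all initially zero.

Program $P_0$ stores its graph and applies Lemma 3.3 after each change. It clears its scratch memory afterwards.

Program $P_{j+1}$ divides its changes into phases of length $b=\lfloor s_j/4c\rfloor$ and buffers the last $2b$ changes. It employs four *workers*. Each worker has a copy of the graph, memory for a local kernel, and an instance of $P_j$. At the start of phase $i$, worker $i\bmod 4$ begins the following cycle.

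1. *Phase $i$.* The worker freezes its copy and preprocesses it. At the end of the phase it inserts the initial graph $H$ into its instance of $P_j$.
2. *Phase $i+1$.* It processes the $2b$ changes of phases $i$ and $i+1$, two per step. Processing a change means applying it to the copy and to the kernel, and passing the resulting changes of $H\cup K$ to $P_j$.
3. *Phase $i+2$.* It processes each change on arrival and supplies the verdict.
4. *Phase $i+3$.* It applies the changes only to its copy. Meanwhile it resets the kernel memory and its instance of $P_j$ to zero.

Before its first cycle, a worker just keeps its copy up to date. In phases $0$ and $1$, the verdict is supplied by a fifth instance of $P_j$. It runs on the graph itself, with vertices and edges numbered as they appear.

*Correctness.* A kernel processes $3b$ changes, and $c(3b+1)\le s_j$. The fifth instance sees at most $4b$ vertices and $2b$ edges. So no capacity is exceeded.

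In every step, the instance that supplies the verdict acts first. Since $\mathcal C$ is closed under edge deletions, it reports "out" at some point of the step if and only if the new graph is not in $\mathcal C$. In that case $P_{j+1}$ stops at once and reports "out". Hence all other workers see only graphs from $\mathcal C$.

*Resources.* The preprocessing has $\tau\le b$ parallel steps, where $\tau$ is polylogarithmic, and uses $s_{j+1}(\log n)^{O(1)}$ processors. We spread each of these steps over $\lfloor b/\tau\rfloor$ changes. This costs constant time and work $B(\log n)^{O(1)}$ per change. The same bound holds for resetting the memory during a phase. Everything else consists of $O(1)$ cheap operations and $O(1)$ calls of $P_j$. As $q$ is constant, the claimed bounds follow by induction.

*The final program.* Since $s_q\ge s_0n$, program $P_q$ can hold the input. A table indexed by $(\sigma,u,v)$, a counter and a stack of freed slots assign slots to edges.

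If $P_q$ reports "out", the change is refused and the operation is undone. For this purpose, each processor remembers the $O(1)$ values that it has overwritten, and the parallel steps are reverted in reverse order. Processors that wrote to the same cell in the same step restore the same value.

The work per operation is $Bn^{o(1)}=O(n^\epsilon)$. ∎

## 4 Two Subroutines for Trees

Both of our kernels use the following subroutines for a static rooted tree $T$. Every node counts as its own ancestor and descendant.

Let $A$ be a set of nodes that contains the root and is closed under lca. For a non-root node $y\in A$, let $\mathrm{up}(y)$ be its nearest proper ancestor in $A$. The path from $y$ to $\mathrm{up}(y)$ is a *link*. Since $A$ is closed under lca, links are edge-disjoint and meet only in nodes of $A$.

**Lemma 4.1.** *After fast preprocessing, there is a cheap operation that adds a given node and at most one further node to $A$, such that $A$ stays closed under lca. It reports the $O(1)$ links that change.*

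*Proof.* We store the preorder numbers of $A$ in an instance of NextInK. To add $x\notin A$, we determine the lowest ancestor $z$ of $x$ that has a descendant in $A$. It is the deeper one of the lowest common ancestors of $x$ with its predecessor and with its successor in $A$, as far as these exist. The set $A\cup\{x,z\}$ is closed under lca.

If $z\notin A$, then the descendants of $z$ in $A$ have a unique highest element $y$, which is the successor of $z$ in $A$. We set $\mathrm{up}(z):=\mathrm{up}(y)$ and $\mathrm{up}(y):=z$. Finally, if $x\ne z$, we set $\mathrm{up}(x):=z$. ∎

The second subroutine is folklore.

**Lemma 4.2.** *Let the edges of $T$ carry elements of a fixed finite monoid. After fast preprocessing, the product along the path from a node to any of its descendants can be found in constant sequential time.*

*Proof.* We compute a centroid decomposition in logarithmically many rounds, using Euler tours. For each node $x$ and each of its logarithmically many centroid ancestors $z$ that is an ancestor or descendant of $x$ in $T$, we store the product between $x$ and $z$. Each entry can be computed in logarithmic time from tables for path lengths that are powers of two.

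The lca of two nodes in the centroid tree lies on the path between them in $T$. A query therefore multiplies two stored entries. ∎

## 5 Graphs of Bounded Treewidth

In this section we prove a work-efficient dynamic version of Courcelle's theorem.

**Theorem 5.1.** *Let $\mathcal C$ be the class of graphs of treewidth at most $k$, and let $\varphi$ be a CMSO formula. Then $\mathrm{Check}(\mathcal C,\varphi)$ can be maintained in DynFO with work $O(n^\epsilon)$, for every $\epsilon>0$.*

Already the case $k=1$ goes beyond the language results of [29, 30]. Strings are labelled paths, and ordered trees can be represented by first-child and next-sibling edges. Thus regular languages can be maintained while strings are split and concatenated, and regular tree languages while whole subtrees are moved.

*Proof.* By Theorem 3.2 it suffices to construct local kernels.

*Preprocessing.* We compute a rooted tree decomposition $(T,\beta)$ of $G$. Each edge is assigned to one node whose bag contains its ends. Each vertex is assigned a *home* node whose bag contains it. A node is *small* if it has a bag of bounded size, at most two children and at most one edge. Replacing nodes by paths of copies makes all nodes small.

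Let $\sigma(t)$ be the intersection of $\beta(t)$ with the bag of the parent of $t$, ordered by vertex names. It is empty for the root. Let $G_t$ consist of the bags and edges of the subtree of $t$, with boundary $\sigma(t)$. For a proper descendant $y$ of $t$, let $G_t^y$ consist of the bags and edges of those descendants of $t$ that are not descendants of $y$. It has the two boundary tuples $\sigma(t)$ and $\sigma(y)$.

We compute the types of all $G_t$ by tree contraction. From these we obtain the type of $G_t^c$ for each child $c$ of $t$, and we attach it to the tree edge $(t,c)$. Types with two boundary tuples of bounded length form a finite monoid under gluing, once an identity and a zero for mismatching tuples are added. By Lemma 4.2, the type of every $G_t^y$ is then available in constant time.

*The kernel.* We maintain a set $A$ by Lemma 4.1. The operation $\mathrm{expose}(v)$ adds the home of $v$, and $\mathrm{remove}(e)$ adds the node of $e$. The set $A$ divides $G$ into pieces of two kinds.

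- The *core* of $t\in A$ consists of $\beta(t)$, the edges of $t$, and the graphs $G_c$ for all children $c$ without a descendant in $A$. Its boundary $Y_t$ consists of $\sigma(t)$, the sets $\sigma(c)$ for the other children, and the exposed vertices with home $t$.
- Consider a link from $y$ to $t$, and let $c$ be the child of $t$ on it. If $c\neq y$, the link has the *context* $G_c^y$, with boundary $\sigma(c)\cup\sigma(y)$. The node $c$ is found by a level ancestor query.

The pieces correspond to a partition of $T$ into connected parts, so they partition the edges of $G$. The boundary of a piece includes the bag intersection of every tree edge that leaves its part. Therefore a vertex that is exposed, or that lies in two pieces, belongs to the boundary of each piece containing it. All edges of $D$ are assigned to nodes of $A$.

We obtain $H$ from $G-D$ by replacing each context, and each graph $G_c$ within a core, by the representative of its type. The replacement rule gives $H\equiv_X G-D$.

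Each piece is now represented by a graph of constant size, which is computable in constant time. By Lemma 4.1, an operation affects only $O(1)$ pieces. ∎

## 6 Planar Graphs

We now turn to the main result.

**Theorem 6.1.** *Planarity can be maintained in DynFO with work $O(n^\epsilon)$, for every $\epsilon>0$.*

The construction of Section 5 takes care of separators with at most two vertices. The difficulty lies in the 3-connected parts. Removing edges from such a part creates new small separators, and hence new embeddings, which the kernel has to reflect.

We first show that most faces play no role for these embeddings. We then show that the other faces can be selected at a rate of $O(1)$ per operation. The kernel keeps the selected faces as holes and surrounds them with rigid material.

In this section, $\equiv_X$ refers to planarity. Plane graphs are drawn on the sphere, and all drawings are piecewise linear.

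### 6.1 Faces that can be filled

Let $\Gamma$ be a simple plane graph and $X\subseteq V(\Gamma)$. A face is *tame* if its boundary is an induced cycle $C$ that has a vertex $p$ with the following properties.

- **(T1)** No vertex of $C-p$ is in $X$.
- **(T2)** List the edges between $C-p$ and $\Gamma-C$ in the order in which they leave $C$, starting at $p$. This list can be cut into two, possibly empty, intervals such that the edges of each interval lead into a single component of $\Gamma-C$.

The next lemma says that a union of tame faces can be used like a solid piece of paper. Its proof, in Appendix B, builds on the classical analysis of the bridges of a cycle [32].

**Lemma 6.2.** *Let $\Gamma'$ be a plane graph that is drawn within the union of $\Gamma$ and its tame faces, and in which the points of $X$ are vertices. Let $K$ share only vertices of $X$ with $\Gamma$ and $\Gamma'$. If $\Gamma\cup K$ is planar, then so is $\Gamma'\cup K$.*

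The drawing of $\Gamma'$ may cross that of $\Gamma$.

### 6.2 Selecting faces in advance

Let $\Gamma$ now be a simple 3-connected plane graph. Then every face is bounded by an induced cycle, and two such cycles are disjoint or meet in one vertex or one edge [20].

The *radial graph* $R$ has the vertices and faces of $\Gamma$ as nodes, and it joins each face to the vertices on its boundary. It is planar, and any two of its nodes have at most two common neighbours.

A face with two exposed vertices is not tame. If such faces were selected only when the second vertex is exposed, a single operation could select unboundedly many. Instead, each node selects a few others in advance. The following lemma, also proved in Appendix B, makes this possible. The idea is related to fraternal augmentations [22].

**Lemma 6.3.** *There is a fast algorithm that orients each edge of $R$ in one or both directions and computes a set $N(x)$ of $O(1)$ nodes for every node $x$, such that the following hold.*

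1. *Every node $x$ has an out-neighbour, and $N(x)$ contains $x$ and all its out-neighbours.*
2. *If $y$ is adjacent in $R$ to distinct nodes $x$ and $x'$, then $y\in N(x)\cup N(x')$.*
3. *Let $g$ be a face and let $x_1,x_2,x_3$ be other nodes. Let $Z_i$ be the set of vertices of $g$ that equal $x_i$ or lie on $x_i$. Suppose that the sets $Z_i$ are non-empty and pairwise disjoint, and that $Z_i\cap N(x_i)=\emptyset$ whenever $x_i$ is a face. Then $g\in N(x_1)\cup N(x_2)\cup N(x_3)$.*

We write $x\to y$ for the orientation, and $N(S)$ for the union of the sets $N(x)$ with $x\in S$.

### 6.3 Local kernels for 3-connected graphs

**Proposition 6.4.** *For planarity, the requirements of Definition 3.1 can be met for all simple 3-connected planar graphs.*

*Proof.* The preprocessing embeds the given graph $\Gamma$ and applies Lemma 6.3. It also computes a spanning tree $T^*$ of the dual graph, rooted at some face $f_*$, and prepares it for Lemma 4.1.

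Given $X$ and $D$, we define
$$
\begin{aligned}
F_0&=\text{the faces incident with an edge of }D,\\
X_1&=X\cup\{\text{vertices in }N(F_0)\},\\
F_1&=\{f_*\}\cup\{\text{faces in }N(X_1\cup F_0)\},\\
Y&=X\cup\{\text{vertices in }N(F_1)\}.
\end{aligned}
$$

*Step 1: Every face $g\notin F_1$ of $\Gamma$ is a tame face of $\Gamma-D$.*

Since $F_0\subseteq F_1$, the boundary $C$ of $g$ is an induced cycle of $\Gamma-D$. By Lemma 6.3(2), it contains at most one vertex of $X_1$. The *contacts* of $g$ are this vertex, if it exists, and the faces of $F_0$ that meet $C$, but not in a vertex of $X_1$.

By Lemma 6.3(2), every vertex on two faces of $F_0$ is in $X_1$. So distinct contacts meet $C$ in disjoint sets. Moreover, a face $f$ that is a contact meets $C$ outside $N(f)$. Lemma 6.3(3) now shows that $g$ has at most two contacts.

Let $p$ be the vertex of $X_1$ on $C$ if there is one. Otherwise let $p$ be a vertex of $C$ on a contact, or any vertex of $C$ if there is no contact. Then (T1) holds, and at most one face of $F_0$ meets $C$ without containing $p$.

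No edge at $C-p$ is in $D$, so the list in (T2) is the same for $\Gamma$ and $\Gamma-D$. Every vertex of $C$ has an edge that leaves $C$ in $\Gamma$. Hence two consecutive edges of the list lie on a common face $f$ of $\Gamma$, which meets $C$ exactly in the vertex or edge between them. In particular, $f$ does not contain $p$, and $f$ arises from only one such pair.

If $f\notin F_0$, then the rest of its boundary connects the outer ends of the two edges in $(\Gamma-D)-C$. This fails for at most one consecutive pair, which proves (T2).

*Step 2: The graph $H$.*

A pair $(f,u)$ of a face and a vertex is a *port* if $f\in F_1$ and $f\to u$, or if $u\in Y$ and $u\to f$. In both cases $u\in Y$. Lemma 6.3 yields three properties.

- **(P1)** If $f\in F_1$ and $u\in Y$ lies on $f$, then $(f,u)$ is a port.
- **(P2)** Every vertex on two faces of $F_1$ is in $Y$.
- **(P3)** Every vertex of $Y$ and every face of $F_1$ occurs in a port.

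Let $F_2$ be the closure under lca, in $T^*$, of the set of faces that occur in ports. By (P3) we have $F_1\subseteq F_2$.

In each face $f\in F_2$ we draw a closed disc, its *hole*, which touches the boundary of $f$ exactly in the vertices of the ports of $f$. For each link of $F_2$ in $T^*$ we draw a curve between the boundaries of the two holes at its ends. The curve follows the link and crosses each corresponding edge of $\Gamma$ once. Since links are edge-disjoint and meet only in $F_2$, the curves can be chosen pairwise disjoint and disjoint from the interiors of the holes.

The hole boundaries and the curves form a plane graph whose vertices are $Y$ and the ends of the curves. We subdivide each of its edges twice and call the result $M$. This graph is simple and connected.

Every face of $M$ that is not a hole now receives a *collar*. If its boundary walk is $w_1,\dots,w_r$, we draw a new cycle $w'_1,\dots,w'_r$ inside the face, together with the edges $w_iw'_i$. This divides the face into $r$ quadrangles and one inner face. We call the resulting graph $H_0$.

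Suppose that both faces at an edge $e=uv$ of $\Gamma$ are in $F_1$. By (P1) and (P2), both holes touch $u$ and $v$. Their two boundary arcs next to $e$ enclose a closed disc, the *lens* of $e$, which meets $\Gamma$ exactly in $e$. If a curve crosses $e$, it joins these two holes and lies in the lens. Hence the part of $H_0$ in the lens has constant size and is attached to the rest only at $u$ and $v$. It contains no other vertex of $Y$.

Every edge of $D$ has a lens. We obtain $H$ from $H_0$ by deleting, for each $uv\in D$, everything in its lens except $u$ and $v$.

In the next two steps, $K$ is any graph that shares only vertices of $X$ with $\Gamma$ and $H$.

*Step 3: If $H\cup K$ is planar, then so is $(\Gamma-D)\cup K$.*

The graph $\Gamma-D$ avoids the interiors of the holes, and it meets the deleted lenses only in their two end vertices. It is therefore drawn within $H$ and the quadrangles and inner faces outside the deleted lenses. By Lemma 6.2 it suffices to show that these faces are tame in $H$.

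An inner face is bounded by an induced cycle without vertices of $X$. All edges that leave this cycle lead to one boundary walk of $M$, which is connected. So the face is tame.

A quadrangle is bounded by an induced cycle $C=(u,m,m',u')$, where $m$ is a subdivision vertex of $M$, and $m',u'$ are collar vertices. We take $p=u$, so that (T1) holds. Let $v\ne u$ be the other neighbour of $m$ in $M$.

The collar cycle without $m'$ and $u'$ is a path that is adjacent to $v$. It contains the neighbours of $m'$ and $u'$ outside $C$. Besides $v$, the vertex $m$ has at most one neighbour outside $C$, namely a collar vertex on its other side. That vertex is adjacent to a collar vertex attached to $v$. Thus all edges leaving $C-p$ lead into the component of $v$ in $H-C$, and (T2) holds.

*Step 4: If $(\Gamma-D)\cup K$ is planar, then so is $H\cup K$.*

Let $H^-$ arise from $H$ by replacing the content of each remaining lens by its edge $e$. The content of a lens is drawn in a disc with the ends of $e$ on its boundary, so it can be drawn along $e$ in any embedding. It thus suffices to show that $H^-\cup K$ is planar. For this, we move $H^-$ out of the faces of $F_1$.

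Let $f\in F_1$, and let $L$ be a component of $f$ minus its hole that does not belong to a lens. It lies between an arc of the hole and a stretch $P$ of the boundary of $f$. The stretch runs from one port vertex of $f$ to the next, possibly the same one.

By (P1), no inner vertex of $P$ is in $Y$. Such a vertex is therefore not incident with an edge of $D$, and by (P2) it lies on no other face of $F_1$. No edge of $P$ lies on another face of $F_1$ either, since $L$ does not belong to a lens.

Hence there is a thin strip along $P$, on the side opposite to $f$ and tapering at both ends, that avoids all faces of $F_1$ and the interiors of all edges of $D$. The strips for different components $L$ can be chosen disjoint except at their ends. A homeomorphism of the sphere that fixes $Y$ compresses each $L$, together with its strip, into that strip, while the holes expand.

Afterwards $H^-$ is drawn within $\Gamma-D$ and the faces outside $F_1$. By Step 1 and Lemma 6.2, the graph $H^-\cup K$ is planar. Together with Step 3, this shows $H\equiv_X\Gamma-D$.

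*Step 5: The operations are cheap.*

All sets $N(x)$ have constant size. So the initial graph $H$ has constant size, and an operation adds $O(1)$ elements to each of $F_0$, $X_1$, $F_1$, $Y$ and the set of ports. By Lemma 4.1, it adds $O(1)$ faces to $F_2$ and changes $O(1)$ links.

Consider the plane graph $S$ with node set $Y\cup F_2$ whose edges are the ports and links. Each half-edge of $S$ has a position in a static cyclic list, either of the faces around a vertex or of the vertices and edges around a face. For a link, these positions are its first and last crossed edge, which are found by a parent and a level ancestor query. We concatenate all lists and keep the occupied positions in an instance of NextInK. The cyclic neighbours of a half-edge can then be found cheaply.

By construction, $H_0$ consists of $O(1)$ vertices and edges for each half-edge of $S$. We name them by the position of the half-edge and an index, except that vertices of $Y$ keep their names. The ends of each edge are determined by $O(1)$ moves to an opposite half-edge or to a cyclic neighbour. Hence only $O(1)$ edges of $H_0$ change, and they can be found cheaply.

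Finally, a lens does not change once it exists. The operation $\mathrm{remove}(e)$ deletes the $O(1)$ edges in the lens of $e$. ∎

### 6.4 Arbitrary planar graphs

*Proof of Theorem 6.1.* By Theorem 3.2 it suffices to construct local kernels. We extend the construction from the proof of Theorem 5.1 and use its notation.

We compute the blocks of $G$ and their trees of triconnected components, giving every edge of $G$ a node of its own. Components that are cycles are triangulated into bags of size three. The trees of the blocks are joined at the cut vertices, and the connected components are attached to a root with an empty bag. Nodes for simple 3-connected components are called *rigid*. All other nodes are made small as before.

A rigid node $t$ has no edges assigned to it. It carries a simple 3-connected planar graph $\Gamma_t$ on $\beta(t)$. Each edge $uv$ of $\Gamma_t$ corresponds to exactly one tree edge at $t$, whose bags intersect in $\{u,v\}$. The part of $G$ beyond this tree edge contains a $u$–$v$ path. For every other tree edge at $t$, the bags share at most one vertex.

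Let $c$ be a child of $t$. If $|\sigma(c)|\le1$, then the planar graph $G_c$ is equivalent to a graph without edges.

If $\sigma(c)=\{u,v\}$, then $G_c$ is equivalent to the single edge $uv$. For one direction, $G_c$ contains a $u$–$v$ path. For the other, $\Gamma_t-uv$ also contains a $u$–$v$ path, so $G_c+uv$ is a minor of $G$ and hence planar. Thus $G_c$ can be drawn in place of the edge $uv$ in any embedding.

By the replacement rule, the core of a rigid node $t\in A$ is therefore equivalent to $\Gamma_t-D_t$ with respect to $Y_t$. Here $D_t$ consists of the edges of $\Gamma_t$ that correspond to the parent or to a child with a descendant in $A$. The ends of these edges are in $Y_t$.

The sets $Y_t$ and $D_t$ only grow, and an operation adds $O(1)$ elements to them, summed over all $t$. We can thus represent the core of each rigid node by its own instance of Proposition 6.4. Contexts and cores of small nodes are represented as before.

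It remains to compute the types of $G_t$ and $G_t^c$ for a rigid node $t$ and its children $c$ during the preprocessing. Each of these graphs is equivalent to $\Gamma_t$ with at most two edges removed and at most four boundary vertices. So $O(1)$ operations of Proposition 6.4 turn it into an equivalent graph of constant size, whose type is looked up.

Such a run needs only $O(1)$ private memory cells, with sorted lists in place of NextInK. All runs can therefore be performed in parallel. Tree contraction, with the rigid nodes as leaves, then supplies the types at the small nodes. ∎

## 7 Conclusion

We have shown that planarity, and all CMSO properties of graphs of bounded treewidth, can be maintained in constant parallel time with work $O(n^\epsilon)$. Theorem 3.2 reduces such results to a question about a static graph and a growing set of exposed vertices.

Several questions remain. Our programs refuse insertions that leave the graph class, and we do not know how to keep the same worst-case bounds if the graph may leave the class and return. The parallel time is $2^{O(1/\epsilon)}$, and we have not shown this dependence to be necessary. Finally, it would be interesting to find local kernels for embeddability in a fixed surface and for other minor-closed classes.

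## A Appendix for Section 3

*Proof of Lemma 3.3.* On an input of size $(\log n)^{O(1)}$, a logarithmic-space machine has $m=(\log n)^{O(1)}$ configurations. We let halting configurations be their own successors. The successor function can be tabulated in constant time.

Put $\ell=\lceil\sqrt{\log n}\rceil$. From a table for a function $f$ on configurations we obtain a table for its $\ell$-fold iterate as follows. To each sequence $(z_0,\dots,z_\ell)$ we assign $\ell$ processors. They mark the sequence if $z_{i+1}\neq f(z_i)$ for some $i$. Each unmarked sequence then writes $z_\ell$ into the entry for $z_0$.

This takes constant time and work $O(\ell m^{\ell+1})=n^{o(1)}$. After constantly many repetitions, the number of iterations exceeds $m$. The entry for the initial configuration then shows the verdict. ∎

## B Appendix for Section 6

*Proof of Lemma 6.2.* We subdivide $\Gamma$ at every point where $\Gamma'$ has a vertex on $\Gamma$ or leaves $\Gamma$. This affects neither tameness nor the planarity of $\Gamma\cup K$.

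Next we extend the part of $\Gamma'$ inside each tame face $g$ to a *filling*. This is a simple plane graph drawn in $g$ with three properties: each of its edges has an end in the open face, its vertices in the open face induce a connected graph, and this graph is adjacent to every boundary vertex. A filling is obtained by drawing further curves, turning crossings into vertices, and subdividing edges.

The graph $\Gamma$ together with all fillings contains a subdivision of $\Gamma'$. We add the fillings one at a time, and we keep the name $\Gamma$ for the current graph. It suffices to prove two claims.

*(i) Filling a tame face keeps $\Gamma\cup K$ planar.*

Let $C$ and $p$ be as in the definition. By (T1), $K$ has no edge at $C-p$. By (T2), at most two components of $(\Gamma\cup K)-C$ have a neighbour in $C-p$. Each of them, together with $C$ and the connecting edges, forms a planar graph. Since the component is connected, it lies on one side of $C$ in any drawing of that graph. If there is only one such component, we draw it outside $C$.

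If there are two, $B_1$ and $B_2$, then they correspond to the two intervals of (T2). Hence $C$ is the union of two paths $P_1$ and $P_2$, from $p$ to some vertex $q$, such that all neighbours of $B_i$ on $C$ lie on $P_i$. The graph formed by $B_i$, $P_i$ and the connecting edges can be drawn in a disc with $P_i$ on its boundary. We place the two discs along $P_1$ and $P_2$, outside $C$.

The remainder of $\Gamma\cup K$ is planar and attached at most at $p$, so it can be added outside $C$ as well. The inside of $C$ is then free for the filling.

*(ii) Filling a tame face $g'$ keeps every other tame face $g$ tame.*

Let $C'$ and $C$ be their boundaries, and let $p$ be the distinguished vertex of $C$. The cycle $C$ stays induced, (T1) is unaffected, and no component of $\Gamma-C$ is split. If $C'=C$, then the list in (T2) was empty and now leads into a single component.

Otherwise, consider a component $P$ of $C\cap C'$. It is a path, possibly a single vertex. Since $C$ is induced, $C'$ continues at the two ends of $P$ with edges $e_1$ and $e_2$ to vertices outside $C$. These vertices are adjacent to the filling. So $e_1$, $e_2$ and all new edges at $P$ now lead into the same component.

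In the cyclic order around $C$, the new edges at $P$ lie between $e_1$ and $e_2$, and no old edge lies between them. Now omit the edges at $p$ and cut the cyclic order there. Each remaining run of new edges at $P$ is next to $e_1$ or $e_2$ in the resulting list. We add the run to the interval of that edge, which preserves (T2). ∎

*Proof of Lemma 6.3.* We repeatedly use a standard peeling argument. Suppose that we are given a family of non-empty node sets of size at most three, possibly with repetitions. Call the family *sparse* if, for some constant $c$, every node set $W$ includes at most $c|W|$ members.

For a sparse family, a fast algorithm assigns each member to one of its nodes, its *owner*, such that no node owns more than $6c$ members. Indeed, at least half of the nodes lie in at most $6c$ members. These nodes take over the members containing them and are discarded with them. After logarithmically many rounds no node remains.

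*Property 1.* The edges of the planar graph $R$ form a sparse family. We orient each edge away from its owner. Every node without an outgoing edge additionally orients one of its edges outwards. Let $d=O(1)$ bound the out-degrees. We put $x$ and its out-neighbours into $N(x)$.

*Property 2.* A *fork* with centre $y$ is a pair $\{x,x'\}$ with $y\to x$ and $y\to x'$. Each node is the centre of at most $d^2$ forks.

To see that the forks form a sparse family, fix $W$. For every centre outside $W$ that has a fork within $W$, choose one such fork. The chosen pairs form a planar multigraph on $W$. Its edges have multiplicity at most two, since two nodes of $R$ have at most two common neighbours. So there are at most $6|W|$ such centres, and $W$ includes at most $7d^2|W|$ forks.

We put the centre of each fork into the set $N$ of its owner. If $y$ is adjacent to $x$ and $x'$, then $x\to y$, or $x'\to y$, or $\{x,x'\}$ is a fork with centre $y$. In each case $y\in N(x)\cup N(x')$.

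*Property 3.* Let $Q$ consist of $R$ and all pairs $\{g,f\}$ of distinct faces such that $u\to f$ for some vertex $u$ of $g$. Contracting each vertex of $\Gamma$ into its $i$-th out-neighbour, where it has one, gives a planar minor of $R$ for each $i\le d$. So $Q$ is covered by $d+1$ planar graphs, and its edges form a sparse family.

We orient $Q$ with out-degree at most $d'=O(1)$ and write $\Rightarrow$ for this orientation. We add the $\Rightarrow$-out-neighbours of $x$ to $N(x)$. For each face $g$ and each $x$ with $g\Rightarrow x$ we fix a *witness*. It is $x$ itself if $x$ is a vertex, and a common vertex of $g$ and $x$ otherwise. Witnesses are recorded when $Q$ is constructed.

A *tripod* with centre $g$ is a triple $\{x_1,x_2,x_3\}$ with $g\Rightarrow x_i$ whose witnesses $u_i$ are distinct and satisfy $u_i=x_i$ or $u_i\to x_i$. Each face is the centre of at most $d'^3$ tripods.

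We claim that the tripods form a sparse family. Fix $W$. Let each vertex of $\Gamma$ choose, independently and uniformly, to stay or to be contracted into one of its $\to$-out-neighbours. A tripod *survives* if each witness $u_i=x_i$ stays and each other witness $u_i$ is contracted into $x_i$. Since the witnesses are distinct, this has probability at least $(d+1)^{-3}$.

In the resulting planar minor of $R$, the centre of a surviving tripod is adjacent to its three nodes. By Euler's formula for bipartite planar graphs, at most $2|W|$ nodes outside $W$ have three neighbours in $W$. Hence at most $3d'^3|W|$ tripods within $W$ survive, whatever the choices are. Taking expectations, we see that $W$ includes at most $3d'^3(d+1)^3|W|$ tripods. Randomness is used only in this count.

We put the centre of each tripod into the set $N$ of its owner. All sets $N(x)$ have constant size.

Now let $g,x_1,x_2,x_3$ be as in Property 3. If $x_i$ is a face, then no $u\in Z_i$ is an out-neighbour of $x_i$, so every $u\in Z_i$ satisfies $u\to x_i$. Thus $g$ is adjacent in $Q$ to all three nodes.

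If $x_i\Rightarrow g$ for some $i$, then $g\in N(x_i)$. Otherwise $g\Rightarrow x_i$ for all $i$, and the witnesses lie in the disjoint sets $Z_i$. So $\{x_1,x_2,x_3\}$ is a tripod with centre $g$, and $g$ belongs to the set $N$ of its owner. ∎
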